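\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Hs{\mathcal{H}}
\def\UN{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\pf}{\noindent\emph{Proof: }}
\newcommand{\findem}{\hfill\rule{5pt}{7pt}\par\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\title{An expansion for the tail of the maximum of smooth Gaussian fields
on arbitrary compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\emph{Short Title:} Maximum on arbitrary sets.

\begin{abstract}
We expand $\P(M_S>u)$ as $u\to+\infty$, where $M_S$ is the maximum of a smooth
stationary Gaussian field on an arbitrary compact set $S\subset\R^n$. The first
term is an explicit transform of the volume of the tubes around $S$. The second is
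an integral over the medial axis of $S$. The relative error is $O(u^{-3})$,
uniformly in $S$, and this order is optimal for $n\ge2$. As a consequence, the
Steiner formula heuristic of Aza\"{\i}s and Pham holds for all compact sets exactly
when $n\le2$, and for all polyhedra exactly when $n\le 3$.
\end{abstract}

\section{Introduction}

For a smooth stationary Gaussian process on an interval, Rice's formula
\cite{rice} shows that, at high levels, the tail of the maximum is governed by the
length of the interval. It is natural to ask what replaces the length when the
process is a field $\{X(t):t\in\R^n\}$ and the interval is a compact set $S$. We
write $M_S=\max_SX$, and take $X$ centered, with $\Var X(t)=1$ and
$\Var X'(t)=I_n$.

Let $N$ be a standard normal variable, with density $\varphi$ and distribution
function $\Phi$. For $\omega\in\mathbb C$ and $u>0$ put
$$
\rho_\omega(u)=(2\pi)^{-\omega/2}\varphi(u)\,\E(u+iN)^{\omega-1}.
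$$
Thus $\rho_0=1-\Phi$, and $\rho_j=(2\pi)^{-j/2}H_{j-1}\varphi$ for integers
$j\ge1$, the $H_j$ being the Hermite polynomials. We write $f\simeq g$ if
$f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants.

When $S$ is piecewise smooth and locally convex, $\P(M_S>u)$ equals
$\sum_j\mathcal L_j\rho_j(u)$ up to an exponentially smaller term, where the
$\mathcal L_j$ are the coefficients of Steiner's formula for the volume of the
tubes around $S$ (Taylor, Takemura and Adler \cite{TTA}; see also
\cite{Pit96,AT07,AW08}). Without local convexity, the expansion given by the Euler
characteristic is in general false (Takemura and Kuriki \cite{TK}).

Two results are closest to ours. Aza\"{\i}s and Wschebor \cite{AW13} proved that
$\P(M_S>u)\simeq(const)\,u^{d-1}\varphi(u)$ if $S$ is Minkowski measurable with
dimension $d$. They obtained a second term for sets with an outer Minkowski
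content, and left open the question of expansions on fractals. Aza\"{\i}s and Pham
\cite{AP} proved that, for a class of planar sets with piecewise $\mathcal C^2$
boundary, the three coefficients of the true area of the tubes give three terms of
the tail. They called this the Steiner formula heuristic, treated examples outside
the plane, and conjectured that the correspondence persists in higher and in
fractal dimensions.

We determine how far this correspondence goes, with no hypothesis on $S$.
Theorem \ref{main} states that
\begin{equation}\label{intro}
\P(M_S>u)=T_S(u)-\frac{\varphi(u)}{24\,u}J_S^q(u)
+O\big(u^{n-4}\varphi(u)\,\lambda_n(S^{1/u}\setminus S)\big).
\end{equation}
Here $\lambda_n$ is Lebesgue measure and
$S^\epsilon=\{x:\dist(x,S)\le\epsilon\}$. The term $T_S$ depends only on the
volumes $V_S(\epsilon)=\lambda_n(S^\epsilon)$. The second term, of relative order
at most $u^{-2}$, involves the fourth spectral moments of $X$ and the points having
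two projections on $S$. The remainder is of relative order at most $u^{-3}$.

We deduce that the three implications of the main theorem of \cite{AW13} are
equivalences, and that they need only finite second spectral moments
(Theorem \ref{first}). Section \ref{exam} gives expansions on fractals and proves
that the remainder is optimal. Section \ref{steiner} settles the conjecture of
\cite{AP}. We do not obtain an expansion to all orders, and on the regular sets of
\cite{TTA} the exponential error bound proved there is better than ours.

The proof uses no Rice formula. We interpolate between covariances and take a
trigonometric field as a reference, as in Piterbarg's comparison method
\cite{Pit96}. We also use the Gaussian representation of the Wills functional, due
to Tsirelson and Vitale (see \cite{Vit}), which Mourtada \cite{Mou} combined with
Gaussian interpolation for non-convex sets. The main new step is a stability
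estimate for Voronoi diagrams that does not depend on the number of points.

\section{Main theorem}

Let $\tilde B$ be a closed ball centered at the origin and $B=\tilde B^1$. The
parameter set $S$ is any non-empty compact subset of $\tilde B$. Our assumptions,
which are a part of those of \cite{AW13}, are:
\begin{itemize}
\item $X$ is a centered stationary Gaussian field with covariance $\Gamma$,
$\Gamma(0)=1$, $\Gamma''(0)=-I_n$;
\item $X$ has $\mathcal C^3$ paths;
\item $|\Gamma(s-t)|<1$ for distinct $s,t\in B$.
\end{itemize}
Then $\Gamma$ is of class $\mathcal C^6$, $1-|\Gamma(t)|\ge c|t|^2$ on $B-B$, and
$$
\Gamma(t)=1-\tfrac12|t|^2+\tfrac1{24}q(t)+O(|t|^6),\qquad
q(t)=\Var\big(t^\top X''(0)t\big)\ge|t|^4 .
$$
The positive constants $c,C$ may change from line to line. In this section they,
and the constants implied by $O(\cdot)$, never depend on $S$ or $u$.

Put $r(x)=r_S(x)=\dist(x,S)$. Let $\Sigma$ be the set of points $x$ that have
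exactly two nearest points in $S$, and let $\delta(x)$ be the difference of these
two points (its sign will not matter). For a quartic form $Q$, define
\begin{align*}
T_S(u)&=\int_{\{r<1\}}(1-r^2)^{-n/2}\rho_n\Big(\frac u{\sqrt{1-r^2}}\Big)\,dx,\\
J^Q_S(u)&=\frac{u^n}{(2\pi)^{n/2}}\int_\Sigma\frac{Q(\delta)}{|\delta|}\,
e^{-u^2r^2/2}\,d\Hs^{n-1},
\end{align*}
where $\Hs^k$ is Hausdorff measure, and
$$
W_S(u)=\frac{u^n}{(2\pi)^{n/2}}\int_{\R^n}e^{-u^2r^2/2}dx,\qquad
D_S(u)=\frac{u^n}{(2\pi)^{n/2}}\int_{\R^n}r^2e^{-u^2r^2/2}dx .
$$
A change of scale gives
\begin{equation}\label{scale}
W_S(u)=W_{uS}(1),\qquad u^2D_S(u)=D_{uS}(1),\qquad u^2J^Q_S(u)=J^Q_{uS}(1).
\end{equation}
The function $W_S$ is the Wills functional. If $\xi$ is a standard normal vector in
$\R^n$, with density $\varphi_n$, then completing the square and using Fubini's
theorem give respectively
\begin{equation}\label{wills}
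W_S(u)=\E\max_{s\in S}e^{u\,\xi\cdot s-u^2|s|^2/2}
=\frac{u^{n+2}}{(2\pi)^{n/2}}\int_0^\infty V_S(r)\,r\,e^{-u^2r^2/2}dr .
\end{equation}

\begin{lem}\label{geo}
\begin{enumerate}
\item $W_S$ and $u^2D_S$ are non-decreasing in $u$, while $u^{-n}W_S$ and
$u^{-n}D_S$ are non-increasing. Moreover
$$
1\le W_S(u)\asymp u^nV_S(1/u),\qquad
nu^{-2}\le D_S(u)\le Cu^{n-2}\lambda_n(S^{1/u}\setminus S).
$$
\item If $r(z)\le2b$, then
$\int_{\Sigma\cap B(z,b)}|\delta|\,d\Hs^{n-1}\le Cb^n$.
\item $|J_S^Q(u)|+u\,|(J^Q_S)'(u)|\le CD_S(u)$.
\item $T_S(u)$, $D_S(u)$ and $J_S^Q(u)$ are continuous in $S$ for the Hausdorff
distance.
\end{enumerate}
\end{lem}

\pf 1. Kneser's inequality \cite{Kne} states that
$V_S(kb)-V_S(ka)\le k^n(V_S(b)-V_S(a))$ for $0\le a\le b$ and $k\ge1$. Hence
$\int g(r/k)\,dx\le k^n\int g(r)\,dx$ for $g\ge0$, so that $W_S$ and $u^2D_S$ are
non-decreasing. By (\ref{scale}) their limits at $0$ are $1$ and $n$. The other
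monotonicity is obvious. The remaining bounds follow from
\begin{equation}\label{kneser}
V_S(b)-V_S(0)\le\max(1,ub)^n\big(V_S(1/u)-V_S(0)\big).
\end{equation}

2. The subdifferential at $x$ of the convex function
$F(x)=\max_{s\in S}(x\cdot s-|s|^2/2)$ is the convex hull of the nearest points of
$x$. For any convex function, the set where $\dim\partial F\ge2$ is
$\Hs^{n-1}$-null, and the set where $\partial F$ is a segment is countably
$(n-1)$-rectifiable, with normal almost everywhere parallel to the segment
\cite{AAC}. Three points of a sphere are not collinear, so almost every line
parallel to a coordinate vector $e_i$ contains no point with more than two nearest
points. Almost every such line meets $\Sigma$ in a countable set, and the area
formula gives
\begin{equation}\label{slice}
\int_\Sigma g\,|\delta|\,d\Hs^{n-1}=\sum_{i=1}^n\int_{e_i^\perp}
\sum_{x\in\Sigma\cap(y+\R e_i)}g(x)|\delta_i(x)|\;dy .
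\end{equation}
Along the line, the $i$-th coordinate of the nearest point is monotone, with jumps
$|\delta_i|$. The nearest points of points of $B(z,b)$ lie in $B(z,4b)$, so the
jumps in $B(z,b)$ add up to at most $8b$.

3. Take $b=r(z)/2$ in 2, multiply by $r(z)^{2-n}e^{-u^2r(z)^2/8}$ and integrate
over $z\notin S$. If $|z-x|<r(x)/3$, then $\frac23<r(z)/r(x)<\frac43$ and
$x\in B(z,b)$. Since $|\delta|\le2r$, we get
$$
\int_\Sigma|\delta|^3e^{-u^2r^2/4}d\Hs^{n-1}\le C\int r^2e^{-u^2r^2/8}dz
\le Cu^{-n}D_S(u),
$$
which implies both bounds.

4. Only $J$ needs an argument. Let $S_k\to S$. Use (\ref{slice}) with
$g=Q(\delta)|\delta|^{-2}e^{-u^2r^2/2}$ on $\Sigma$ and $g=0$ elsewhere, and fix a
line which is non-exceptional for $S$ and all the $S_k$. Let $I(x)$ be the
projection of $\partial F(x)$ on the $i$-th axis. Each $z\in\R$ belongs to
$x_i+I(x)$ for exactly one point $x=x(z)$ of the line, namely the minimizer of
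$F(x)+(x_i-z)^2/2$. So the inner sum in (\ref{slice}) equals $\int g(x(z))\,dz$.

With the obvious notation, $x_k(z)\to x(z)$, and the nearest points of $x_k(z)$ in
$S_k$ accumulate only at nearest points of $x(z)$ in $S$. If $x(z)$ has one nearest
point, then $g_k(x_k(z))\to0$, because $|g|\le C|\delta|^2$. If it has two, and
$z-x_i$ is interior to $I(x)$, then $x_k(z)$ eventually has a nearest point close
to each of them. It has no third one, so $g_k(x_k(z))\to g(x(z))$. The other values
of $z$ are countable. As the integrands are bounded by a fixed Gaussian function of
$(y,z)$, dominated convergence applies. \findem

The next lemma is the central estimate. Call a finite set $A\subset\R^n$
\emph{generic} if $n=1$, or if no four of its points lie on a circle or a line.
Given $\mathcal C^2$ maps $w:\R^n\to\R^n$ and $f:\R^n\to\R$, put $w_s=w(s)$ and
$$
\ell_s(\xi)=\xi\cdot w_s-f(s),\qquad F(\xi)=\max_{s\in A}\ell_s(\xi).
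$$
We say that $s$ is \emph{active} at $\xi$ if $\ell_s(\xi)=F(\xi)$. For
$\sigma\subset A$ with $k+1$ elements, let $E_\sigma$ be the set where all of them
are active, and let $\Delta_\sigma$ be the convex hull of $w(\sigma)$, with
$k$-dimensional volume $|\Delta_\sigma|$. Let $m_\sigma$ be the measure
$$
dm_\sigma=\frac{e^{F(\xi)}\varphi_n(\xi)}{k!\,|\Delta_\sigma|}\,
\UN_{E_\sigma}(\xi)\,d\Hs^{n-k}(\xi).
$$
For $w(v)=v$ and $f(v)=|v|^2/2$ we write $m^0_\sigma$. In that case the $E_\sigma$
are the Voronoi faces of $A$, and $e^F\varphi_n=(2\pi)^{-n/2}e^{-r_A^2/2}$.

Following Minty \cite{Min}, note that the monotonicity of $\partial F$ gives
\begin{equation}\label{minty}
|(\xi+p)-(\xi'+p')|\ge|\xi-\xi'|\qquad\text{for }p\in\partial F(\xi),\
p'\in\partial F(\xi').
\end{equation}
So, for fixed $k$, the orthogonal sums $E_\sigma+\Delta_\sigma$ are essentially
disjoint, provided that no further point is active at $\Hs^{n-k}$-almost every
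point of $E_\sigma$. In particular, if no three of the lifted points $(w_s,f(s))$
are collinear,
\begin{equation}\label{crude}
\sum_{\{s,t\}}|w_s-w_t|\,\Hs^{n-1}\big(E_{st}\cap B(0,b)\big)
\le C\big(b+\max_A|w|\big)^n .
\end{equation}
Fix a smooth probability density $\chi$ supported in $B(0,1)$, and put
$\chi_{st}=(\chi(s)+\chi(t))/2$.

\begin{lem}\label{stab}
There are $\epsilon_0,c_1>0$, depending only on $n$, with the following property.
Suppose that $w(0)=0$, $f(0)=0$, $f'(0)=0$ and, for all $v$,
\begin{equation}\label{adm}
\|w'(v)-I_n\|+(1+|v|)\|w''(v)\|+\|f''(v)-I_n\|\le\epsilon\le\epsilon_0 .
\end{equation}
Let $A$ be generic and $\mathcal D(A)=\int r_A(z)^2e^{-c_1|z|^2}dz$. Then, with
$C=C(n,\chi,Q)$,
\begin{gather}
\sum_{\{s,t\}}\chi_{st}|s-t|^4\int(1+|\xi|)^2dm_{st}\le C\,\mathcal D(A),
\label{st1}\\
\Big|\sum_{\{s,t\}}\chi_{st}Q(s-t)\big(m_{st}(\R^n)-m^0_{st}(\R^n)\big)\Big|
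\le C\epsilon\,\mathcal D(A).\label{st2}
\end{gather}
\end{lem}

\pf We may assume that $A$ meets $B(0,1)$.

\emph{Step 1: the active simplices.} For small $\epsilon_0$, $w$ is a bi-Lipschitz
diffeomorphism and $\hat f=f\circ w^{-1}$ satisfies
$\frac12I_n\le\hat f''\le2I_n$. In particular no three lifted points are collinear.
Given $\xi$, let $x$ be the minimizer of $h(p)=\hat f(p)-\xi\cdot p$, and let
$\bar r=\bar r(\xi)=\dist(x,w(A))$. The images of the active points minimize $h$ on
$w(A)$, and $\frac14|p-x|^2\le h(p)-h(x)\le|p-x|^2$. Hence
\begin{equation}\label{active}
|w_s-x|\le2\bar r\quad\text{and}\quad|s|\le C(1+|\xi|)\qquad
\text{if $s$ is active at $\xi$.}
\end{equation}
Let $\xi\in E_\sigma$, where $\Delta_\sigma$ is a triangle $p_1p_2p_3$ with longest
side $p_1p_2$. The altitude from $p_3$ has length $H$, and its foot $p_0$ divides
that side into lengths $a$ and $b$. As $h$ takes the same value at the three
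vertices, convexity gives
$\frac14ab\le h(p_3)-h(p_0)\le|h'(p_3)|H\le4\bar rH$. So
$(a+H)(b+H)\le24\bar rH$, and
\begin{equation}\label{circ}
|p_1-p_2|\,|p_2-p_3|\,|p_3-p_1|\le48\,\bar r\,|\Delta_\sigma| .
\end{equation}

\emph{Step 2: summation.} Let $k=1$, or let $k=2$ and assume that any four lifted
points are affinely independent. In both cases the proviso after (\ref{minty})
holds. Summing over the $\sigma$ with $k+1$ elements which meet $B(0,1)$, we claim
that
\begin{equation}\label{sum}
\sum_\sigma|\Delta_\sigma|^2\int\bar r^2(1+|\xi|)^2dm_\sigma\le C\,\mathcal D(A).
\end{equation}
Let $z=\xi+p$ with $\xi\in E_\sigma$, $p\in\Delta_\sigma$. The map
$\Theta(v)=w_v+\hat f'(w_v)$ is bi-Lipschitz and fixes $0$. Each $v\in A$ is active
at $\hat f'(w_v)$, so (\ref{minty}) gives
$|z-\Theta(v)|\ge|\hat f'(x)-\hat f'(w_v)|\ge\bar r/2$. Therefore
$\bar r\le Cr_A(\Theta^{-1}z)$. Also $F(\xi)\le2|\xi|$ and $|z|\le C(1+|\xi|)$,
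whence $(1+|\xi|)^2e^F\varphi_n\le Ce^{-c|z|^2}$. By disjointness, the sum is at
most $C\int r_A(\Theta^{-1}z)^2e^{-c|z|^2}dz$, which proves (\ref{sum}). The case
$k=1$ and (\ref{active}) give (\ref{st1}).

\emph{Step 3: differentiation.} Join $(v,|v|^2/2)$ to $(w,f)$ linearly, with a
parameter $\tau\in[0,1]$. All the intermediate pairs satisfy (\ref{adm}). From now
on the notation refers to the pair at time $\tau$, and a dot means $\partial_\tau$.
If $n\ge2$, any four lifted points are affinely independent at $\tau=0$. Minors
being polynomials in $\tau$, this remains true outside a finite set of exceptional
times.

On $\R^{n+1}$ put $b_v(\xi,y)=y-\ell_v(\xi)$ and $\Psi(\xi,y)=e^y\varphi_n(\xi)$.
With $\delta_0$ the Dirac mass,
$$
m_\sigma(\R^n)=\int\Psi\prod_{s\in\sigma}\delta_0(b_s)
\prod_{v\notin\sigma}\UN_{\{b_v\ge0\}}\,d\xi\,dy .
$$
Fix $s\ne t$. No other $b_v$ vanishes identically on the flat
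$\Pi=\{b_s=b_t=0\}$, so $m_{st}(\R^n)$ is continuous in $\tau$. Define $g=g_\xi$ by
$g(w_v)=\dot\ell_v(\xi)$ for all $v\in\R^n$. Let $\Lambda$ be its Kergin
interpolant \cite{Ker} at $w_s,w_t$:
$$
\Lambda(p)=g(w_s)+\int_0^1g'\big(w_s+a(w_t-w_s)\big)\,da\cdot(p-w_s).
$$
Two applications of the fundamental theorem of calculus give
$$
g(w_v)-\Lambda(w_v)=\beta_{stv}(w_v-w_s,w_v-w_t),
$$
where the bilinear form $\beta_{stv}$ is half the mean of $g''$ over the triangle
$w_sw_tw_v$. It does not depend on the order of $s,t,v$. The vector field
$Z=(-\Lambda',\Lambda(0))$ on $\R^{n+1}$ is affine in $\xi$ and satisfies
$$
(\partial_\tau+Z\cdot\nabla)\,b_v=\Lambda(w_v)-g(w_v).
$$
This is zero for $v=s,t$, so the flow of $Z$ preserves $b_s$ and $b_t$. After
changing variables by this flow, we integrate over a polyhedron with moving faces
in the fixed flat $\Pi$. At a non-exceptional time the hyperplanes $\{b_v=0\}$ of
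$\Pi$ are distinct, so their contributions to the derivative add up:
\begin{equation}\label{deriv}
\frac d{d\tau}m_{st}(\R^n)=\int\frac{\dv(\Psi Z)}\Psi\,dm_{st}
-\sum_{v\ne s,t}\int\beta_{stv}(w_v-w_s,w_v-w_t)\,dm_{stv}.
\end{equation}
The Gaussian decay of $\Psi$ on $\Pi$ justifies the differentiation. If $n=1$,
$\Pi$ is a point and the last sum is absent.

\emph{Step 4: cancellation.} By (\ref{adm}), for $|p|\le C(1+|\xi|)$ we have
$$
|g|\le C\epsilon(1+|\xi|)^2,\qquad|g'|+\|g''\|\le C\epsilon(1+|\xi|),\qquad
\|\partial_\xi g'\|\le C\epsilon .
$$
So $|\dv(\Psi Z)|/\Psi\le C\epsilon(1+|\xi|)^2$ on $E_{st}$. Multiply (\ref{deriv})
by $\phi_{st}=\chi_{st}Q(s-t)$ and sum over the pairs. By (\ref{st1}), the first
terms contribute $O(\epsilon\mathcal D(A))$.

We group the other terms by triangles; only triples meeting $B(0,1)$ occur. Label
a triangle so that $w_tw_v$ is its shortest side, of length $l$, and let $L$ be its
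diameter. Its three terms add up to
$$
\beta\big(\phi_{st}(w_v-w_t)+(\phi_{st}-\phi_{sv})(w_t-w_s),\,w_v-w_t\big)
+\phi_{tv}\,\beta(w_s-w_t,w_s-w_v).
$$
Now $|\phi_{st}|\le CL^4$, $|\phi_{tv}|\le Cl^4$ and
$|\phi_{st}-\phi_{sv}|\le C(1+L)L^3l$. By (\ref{active}) and (\ref{circ}), the
expression is bounded in absolute value by
$$
C\|\beta\|(1+L)L^4l^2\le C\epsilon(1+|\xi|)^2\,\bar r^2|\Delta_{stv}|^2 .
$$
By (\ref{sum}) with $k=2$, these terms also contribute $O(\epsilon\mathcal D(A))$.
Integration in $\tau$ gives (\ref{st2}). \findem

\begin{lem}\label{comp}
Let $X_0,X_1$ satisfy our assumptions, with quartic forms $q_0,q_1$ and maxima
$M_S^0,M_S^1$. For large $u$, uniformly over the generic finite sets
$S\subset\tilde B$,
$$
\P(M^1_S>u)-\P(M^0_S>u)=-\frac{\varphi(u)}u
\Big[\frac1{24}J_S^{q_1-q_0}(u)+O\Big(\frac{D_S(u)}u\Big)\Big].
$$
\end{lem}

\pf Comparing both fields with a third one, we may assume that
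$\Gamma_1(t)=e^{-|t|^2/2}$. Then, for $0<h\le1$, the field
$X=\sqrt{1-h}\,X_0+\sqrt h\,X_1$ (with independent summands) is non-degenerate on
$S$. Plackett's identity \cite{Pla} states that the derivative of $\P(M_S\le u)$
with respect to the covariance of $X(s)$ and $X(t)$ is
$$
\mu_{st}=p_{X(s),X(t)}(u,u)\;\P\big(M_S\le u\,\big|\,X(s)=X(t)=u\big),
$$
where $p$ denotes a density. Put $G=\Gamma_1-\Gamma_0=Q+O(|t|^6)$, with
$Q=(q_1-q_0)/24$. It suffices to prove that, uniformly in $h$,
\begin{equation}\label{ties}
\sum_{\{s,t\}}G(s-t)\mu_{st}=\frac{\varphi(u)}u\big[J^Q_S(u)+O(D_S(u)/u)\big].
\end{equation}
We only use the inequality $1-|\Gamma(t)|\ge c|t|^2$, bounds on the derivatives of
$\Gamma$, and the Gaussian tail of the $\mathcal C^2(B)$ norm of $X$. All three are
uniform in $h$. A quantity is called \emph{negligible} if it is
$O(u^{-k}\varphi(u))$ for every $k$. Since $D_S(u)\ge nu^{-2}$, such quantities
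can be ignored.

\emph{Step 1: the pairs with $|s-t|\ge u^{-1/2}$ are negligible.} Split $S$ into
$O(u^{4n})$ parts of diameter at most $u^{-4}$. Let $S_1,S_2$ be two parts
containing points $a_1,a_2$ with $|a_1-a_2|\ge u^{-1/2}$, so that
$1-|\Gamma(a_1-a_2)|\ge c/u$. Regress on $\eta=(X(a_1),X(a_2))$:
$$
X(s)-X(a_i)=\gamma(s)\cdot\eta+R(s),\qquad s\in S_i .
$$
The left side has variance at most $u^{-8}$, so $|\gamma(s)|\le u^{-3}$. By
Anderson's inequality,
$\P(\max|R|>u^{-2})\le\P(\sup_B|X'|>u^2)\le Ce^{-cu^4}$.

Given $R$, the map $\eta\mapsto(M_{S_1},M_{S_2})$ is piecewise affine, and differs
from the identity by a $2u^{-3}$-Lipschitz map. So $(u,u)$ has a single preimage
$\eta^*$. By non-degeneracy, almost surely a single pair $(s,t)$ attains the two
maxima at $\eta^*$. Consequently
$\sum_{s\in S_1,t\in S_2}\mu_{st}\le2\,\E\,p_\eta(\eta^*)$. We always have
$p_\eta\le C\sqrt u$. If $\max|R|\le u^{-2}$, then $\eta^*=(u,u)+O(u^{-2})$ and
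$p_\eta(\eta^*)\le C\sqrt u\,e^{-u^2/2-cu}$. This proves the claim.

\emph{Step 2: local coordinates.} In each remaining term of (\ref{ties}) insert
$$
1=u^n\int\tfrac12\big[\chi(u(s-a))+\chi(u(t-a))\big]\,da .
$$
Fix $a\in S^{1/u}$, and index the points by $A=u(S-a)$. With $K=\sqrt u$, we must
estimate
$$
I(a)=\sum_{\{s,t\}\subset A,\ |s-t|<K}\chi_{st}\,G\Big(\frac{s-t}u\Big)\mu_{st}.
$$
In each term we may assume that $|s|\le1$. Write $X(a)=u-y/u$, $X'(a)=\xi$ and
\begin{equation}\label{reg}
X(a+z)=\Gamma(z)(u-y/u)-\Gamma'(z)\cdot\xi+R(z).
\end{equation}
The field $R$ is independent of $(\xi,y)$, and $R(0)=0$, $R'(0)=0$. The variable
$Y=1+\sup_{B-a}\|R''\|$ has a Gaussian tail. For $|v|\le4K$, (\ref{reg}) reads
\begin{equation}\label{lin}
X(a+v/u)-u=u^{-1}\Gamma(v/u)\big(\ell_v(\xi)-y\big),
\end{equation}
where $\ell_v$ is built from
$$
w(v)=-u\frac{\Gamma'(v/u)}{\Gamma(v/u)},\qquad
f(v)=\frac{u^2-uR(v/u)}{\Gamma(v/u)}-u^2 .
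$$
On this ball $w'=I_n+O(|v|^2/u^2)$, $w''=O(|v|/u^2)$ and $f''=I_n+O(Y/u)$. Multiply
$w(v)-v$ and $f(v)-|v|^2/2$ by a fixed cut-off function of $v/K$, equal to $1$ for
$|v|\le2K$ and to $0$ for $|v|\ge4K$. This gives a pair on $\R^n$, still written
$(w,f)$, for which (\ref{lin}) holds when $|v|\le2K$. If $Y\le K$, it satisfies
(\ref{adm}) with $\epsilon=CY/u$. Conditioning on $R$ gives, with $y=\ell_s(\xi)$,
\begin{equation}\label{mu}
\mu_{st}=\frac{u\varphi(u)}{\Gamma(s/u)\Gamma(t/u)}\;\E\int_{\{\ell_s=\ell_t\}}
\UN_{\{M_S\le u\}}\,e^{y-y^2/(2u^2)}\varphi_n(\xi)\,
\frac{d\Hs^{n-1}(\xi)}{|w_s-w_t|}.
\end{equation}

\emph{Step 3: truncation.} Let $\Omega=\{Y\le K,\ |\xi|\le c_0K\}$, with $c_0$
small. In (\ref{mu}) we have $|y|\le C(1+|\xi|+Y/u)$. Also, $M_S\le u$ implies that
$\xi$ lies in the face $E_{st}$ associated with $A\cap B(0,2K)$. By non-degeneracy,
(\ref{crude}) applies almost surely to this set. Since
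$|G((s-t)/u)|\le C|w_s-w_t|^2$, the complement of $\Omega$ contributes
$O(u^Ce^{-cK^2}\varphi(u))$ to $I(a)$, which is negligible.

On $\Omega$, for $v\in A$ with $|v|\ge K/2$, (\ref{reg}) and (\ref{adm}) give
\begin{align*}
u\big(X(a+v/u)-u\big)&\le|y|-c|v|^2+|\xi||v|+Y|v|^2/(2u)<0,\\
\ell_v(\xi)-y&\le|y|+2|\xi||v|-|v|^2/4<0 .
\end{align*}
So on $\Omega$ the indicator in (\ref{mu}) is that of the face $E_{st}$ associated
with the whole of $A$, and the restriction $|s-t|<K$ is automatic on that face.
There, by (\ref{active}),
$$
\frac{u^4G((s-t)/u)\,e^{-y^2/(2u^2)}}{\Gamma(s/u)\Gamma(t/u)}
=Q(s-t)+O\big(u^{-2}|s-t|^4(1+|\xi|)^2\big).
$$
Bound this error by (\ref{st1}), restore the region $|\xi|>c_0K$ by (\ref{crude}),
and apply (\ref{st2}) on $\{Y\le K\}$. As $\E Y\le C$ and $\P(Y>K)\le C/u$, we get,
up to a negligible term,
$$
I(a)=u^{-3}\varphi(u)\Big[\sum_{\{s,t\}\subset A}\chi_{st}Q(s-t)m^0_{st}(\R^n)
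+O\big(\mathcal D(A)/u\big)\Big].
$$

\emph{Step 4: integration in $a$.} The masses $m^0_{st}(\R^n)$ are invariant under
translation of $A$. So the last sum, integrated against $u^nda$, gives
$J^Q_{uS}(1)$. By Lemma \ref{geo},
$$
u^n\int_{S^{1/u}}\mathcal D\big(u(S-a)\big)\,da
\le C\int r_{uS}^2\,e^{-cr_{uS}^2}\,dz\le CD_{uS}(1).
$$
Together with (\ref{scale}), this proves (\ref{ties}). \findem

It remains to treat one particular field. We do so through the transform
$L_S(\theta)=\E e^{\theta M_S-\theta^2/2}$ and the truncated inversion operator
$$
\mathcal Ig(u)=\frac1{2\pi i}\int_{u-iu/2}^{u+iu/2}
e^{\theta^2/2-\theta u}g(\theta)\frac{d\theta}\theta
=\varphi(u)\int_{-u/2}^{u/2}\frac{g(u+iy)}{u+iy}\,\varphi(y)\,dy .
$$
The integral defining $W_S(\theta)$ is analytic for $|\arg\theta|<\pi/4$. On the
disc $|\theta-u|\le u/2$ one has $\mathrm{Re}\,\theta^2\ge u^2/8$, and therefore
$|W_S(\theta)|\le CW_S(u)$.

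\begin{lem}\label{inv}
Up to errors $O(e^{-cu^2}\varphi(u))$:
\begin{enumerate}
\item $\mathcal IW_S(u)=T_S(u)$;
\item $\mathcal IL_S(u)=\P(M_S>u)$, if $X(t)=\zeta\cdot\psi(t)$ with $\zeta$
standard normal in $\R^m$ and $|\psi|=1$.
\end{enumerate}
\end{lem}

\pf Let $\sigma\in[\frac12,1]$, and let $k(x)$ be a polynomial times
$e^{-x^2/(2\sigma^2)}$. Then $e^{\theta^2/2}g(\theta)=\int e^{\theta x}k(x)dx$ is a
polynomial times $e^{\sigma^2\theta^2/2}$. The inversion integral over the whole
line $\theta=u+iy$ equals $\int_u^\infty k$. Since
$|e^{\sigma^2\theta^2/2-\theta u}|=e^{\sigma^2(u^2-y^2)/2-u^2}$, it differs from
$\mathcal Ig(u)$ by $O(u^Ce^{-5u^2/8})$.

For 1, apply this to $g(\theta)=(2\pi)^{-n/2}\theta^ne^{-\theta^2r^2/2}$ with
$\sigma^2=1-r^2$. Here $\int_u^\infty k=\sigma^{-n}\rho_n(u/\sigma)$. Then integrate
in $x$. The region $r^2>3/4$ contributes $O(e^{-cu^2}\varphi(u))$ to both sides.

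For 2, write $M_S=\sigma|\zeta|$, where $\sigma\le1$ is independent of $|\zeta|$,
and condition on $\sigma$. If $\sigma\ge\frac12$, the conditional density has the
above form on $x>0$. Extending its formula to $x<0$ changes the Laplace transform
by $O(1)$, hence $\mathcal IL_S$ by $O(e^{-u^2})$. If $\sigma<\frac12$, both sides
are at most $Ce^{-u^2}\E e^{u|\zeta|/2}=O(u^me^{-7u^2/8})$. \findem

Expand $W_S(\theta)/\theta$ around $u$, using Cauchy's estimates. The linear term
does not contribute to $\mathcal IW_S$, so
\begin{equation}\label{TW}
T_S(u)=\frac{\varphi(u)}uW_S(u)\big(1+O(u^{-2})\big).
\end{equation}

\begin{theo}\label{main}
Let $X$ satisfy the three assumptions of this section. There are $C$ and $u_0$,
depending only on $\Gamma$ and $\tilde B$, such that for every non-empty compact
set $S\subset\tilde B$ and every $u\ge u_0$,
\begin{equation}\label{mainf}
\Big|\,\P(M_S>u)-T_S(u)+\frac{\varphi(u)}{24\,u}J^q_S(u)\Big|
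\le C\,\frac{\varphi(u)}{u^2}D_S(u).
\end{equation}
Moreover $0\le J_S^q(u)\le CD_S(u)$ and
$D_S(u)\le Cu^{n-2}\lambda_n(S^{1/u}\setminus S)$. In particular (\ref{intro})
holds, and $\P(M_S>u)=T_S(u)(1+O(u^{-2}))$ uniformly in $S$.
\end{theo}

\pf By Lemma \ref{geo} and (\ref{TW}), only (\ref{mainf}) has to be proved. Every
$S$ is a Hausdorff limit of generic finite sets $S_k\subset\tilde B$, and
$M_{S_k}\to M_S$. By Lemma \ref{geo}, (\ref{mainf}) passes to the limit when $u$ is
not an atom of $M_S$, and then for all $u\geq u_0$ by right continuity. So let $S$
be generic and finite. By Lemma \ref{comp}, it is enough to consider the field with
covariance
$$
\Gamma(t)=\frac1{2n}\sum_{i=1}^n\big(\cos(at_i)+\cos(\sqrt2\,at_i)\big),
\qquad 3a^2=2n .
$$
It satisfies our assumptions, and has the form $\zeta\cdot\psi(t)$ with $m=4n$.

We first transfer Lemma \ref{comp} to the transforms, by means of
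$$
L_S(\theta)=\theta\int_\R\varphi(x-\theta)\frac{\P(M_S>x)}{\varphi(x)}\,dx .
$$
For large real $\theta$, the range $x<\theta/4$ contributes at most
$e^{-\theta^2/4}$. For $x\ge\theta/4$, Lemma \ref{geo} gives
$$
\Big|\frac\theta xJ^Q_S(x)-J^Q_S(\theta)\Big|+\frac{D_S(x)}x
\le C(1+|x-\theta|)^{n+1}\frac{D_S(\theta)}\theta .
$$
Hence, for any two fields as in Lemma \ref{comp},
\begin{equation}\label{lap}
L^1_S(\theta)-L^0_S(\theta)=-\tfrac1{24}J_S^{q_1-q_0}(\theta)
+O\big(D_S(\theta)/\theta\big).
\end{equation}

Take $X_0=X$ and $X_1(t)=\frac{\sqrt3}2N+\frac12X(2t)$, with $N$ independent of
$X$. Then $q_1=4q$ and $L^1_S(\theta)=L_{2S}(\theta/2)$. Put
$L_k=L_{2^{-k}S}(2^k\theta)$. Since (\ref{lap}) is uniform in the set, we may apply
it to $2^{-k}S$ at the point $2^k\theta$. By (\ref{scale}),
$$
L_{k-1}-L_k=-\tfrac3{24}\,4^{-k}J^q_S(\theta)+O\big(8^{-k}D_S(\theta)/\theta\big).
$$
The Cameron--Martin formula for the tilt by $X(0)$ gives
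$$
L_k=\E\max_{s\in S}\exp\Big(2^k\theta\big(X(2^{-k}s)-X(0)\big)
-4^k\theta^2\big(1-\Gamma(2^{-k}s)\big)\Big).
$$
By dominated convergence and (\ref{wills}), $L_k\to W_S(\theta)$. Summing over
$k\ge1$, we find
\begin{equation}\label{LW}
g(\theta):=L_S(\theta)-W_S(\theta)=-\tfrac1{24}J^q_S(\theta)
+O\big(D_S(\theta)/\theta\big).
\end{equation}

We now invert. By (\ref{wills}), $L_S$ is the Wills functional of
$\psi(S)\subset\R^{4n}$. So on the disc $|\theta-u|\le u/2$ the function $g$ is
analytic, and $|g|\le Cu^{4n}\le Cu^{4n+2}D_S(u)$. On the real diameter,
$|g|\le CD_S(u)$ by (\ref{LW}). In each half-disc, the arc has harmonic measure
$O(u^{-1/4})$ when seen from a point with $|\theta-u|\le u^{3/4}$. As $\log|g|$ is
subharmonic, $|g|\le CD_S(u)$ at all such points. Cauchy's estimates give
$(g/\theta)''=O(u^{-5/2}D_S(u))$ for $|\theta-u|\le\frac12u^{3/4}$. Therefore
$$
\mathcal Ig(u)=\frac{\varphi(u)}u\big[g(u)+O(u^{-3/2}D_S(u))\big].
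$$
Lemma \ref{inv} and (\ref{LW}) now yield (\ref{mainf}). \findem

For the first order, the smoothness of the paths can be dropped. Put
$\kappa_m=\pi^{m/2}/(m/2)!$, the factorial being defined by Euler's function.

\begin{theo}\label{first}
Let $X$ be a continuous centered stationary Gaussian field such that
$\Gamma(t)=1-|t|^2/2+o(|t|^2)$, and $\Gamma(s-t)<1$ for distinct $s,t\in B$. Then,
uniformly in $S$,
$$
\P(M_S>u)\simeq\frac{\varphi(u)}uW_S(u)\asymp u^{n-1}\varphi(u)\,V_S(1/u).
$$
For fixed $S$, $0\le d\le n$ and $\mathcal L>0$, as $u\to+\infty$ and
$\epsilon\to0$:
\begin{enumerate}
\item $\P(M_S>u)\simeq\mathcal L\,(2\pi)^{-d/2}u^{d-1}\varphi(u)$ if and only if
$V_S(\epsilon)\simeq\mathcal L\,\kappa_{n-d}\,\epsilon^{n-d}$;
\item $\P(M_S>u)\asymp u^{d-1}\varphi(u)$ if and only if
$V_S(\epsilon)\asymp\epsilon^{n-d}$;
\item $\P(M_S>u)=u^{d-1+o(1)}\varphi(u)$ if and only if $S$ has Minkowski
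dimension $d$.
\end{enumerate}
\end{theo}

\pf Theorem \ref{main} and (\ref{TW}) apply to the covariances
$G_\sigma(t)=1-\sigma^2+\sigma^2e^{-|t|^2/(2\sigma^2)}$, $0<\sigma\le1$. Fix
$\eta\in(0,1)$. For small $\sigma$ we have $\Gamma(t)\le G_\sigma((1-\eta)t)$ on
$B-B$. Slepian's inequality and Lemma \ref{geo} give
$$
\P(M_S>u)\ge(1-o(1))(1-\eta)^n\,W_S(u)\,\varphi(u)/u .
$$
For small $b$ we have $\Gamma(t)\ge G_1((1+\eta)t)$ when $|t|\le b\sqrt n$. Cut $S$
into non-empty pieces $S_j$ by a grid of closed cubes of side $b$. Slepian's
inequality on each piece gives
$$
\P(M_S>u)\le(1+o(1))(1+\eta)^n\sum_jW_{S_j}(u)\,\varphi(u)/u .
$$
Shift the grid uniformly at random. A ball of radius $r$ meets on average at most
$(1+2r/b)^n$ cubes, so the mean of $\sum_jV_{S_j}(r)$ is at most
$(1+2r/b)^nV_S(r)$. By (\ref{wills}) and (\ref{kneser}), the mean of
$\sum_jW_{S_j}(u)$ is at most $W_S(u)(1+O(1/u))$. Letting $\eta\to0$ proves the
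first assertion, and 2 and 3 follow.

Finally, $(2\pi)^{n/2}u^{-n}W_S(u)$ is the Laplace--Stieltjes transform, at $u^2$,
of the monotone function $y\mapsto V_S(\sqrt{2y})$. So 1 is Karamata's theorem
\cite[XIII.5]{Fel}: such a function is $\simeq y^a/a!$ at $0$ if and only if its
transform is $\simeq z^{-a}$ as $z\to+\infty$. \findem

\section{Examples}\label{exam}

From now on $X$ satisfies the assumptions of Theorem \ref{main}.

\begin{enumerate}
\item \textbf{Sets with a tube formula.}

Suppose that, for some real $\beta\le n$,
$$
V_S(\epsilon)=\sum_\omega\mathcal L_\omega\kappa_{n-\omega}\epsilon^{n-\omega}
+o(\epsilon^{n-\beta}).
$$
The sum is finite, and the exponents may be complex, with $\omega=n$ or
$\mathrm{Re}\,\omega<n$. By (\ref{wills}),
$W_S(\theta)=\sum\mathcal L_\omega(\theta/\sqrt{2\pi})^\omega+o(|\theta|^\beta)$
for $|\arg\theta|\le\pi/6$. Lemma \ref{inv} gives
\begin{equation}\label{transfer}
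T_S(u)=\sum_\omega\mathcal L_\omega\rho_\omega(u)+o\big(u^{\beta-1}\varphi(u)\big).
\end{equation}
By Theorem \ref{main}, $\P(M_S>u)$ has the same expansion as soon as
$\lambda_n(S^\epsilon\setminus S)=o(\epsilon^{n-2-\beta})$. This always holds if
$\beta\ge n-2$. For a set of Minkowski dimension $d$, it holds if $\beta>d-2$. In
that range, the correspondence conjectured in \cite{AP} for fractals is thus true.

\item \textbf{Self-similar sets.}

Let $S$ be the disjoint union of $k\ge2$ translates of $bS$, and let $kb^d=1$. The
copies are at positive distance from each other. So $W_S(\theta)-kW_S(b\theta)$,
for $|\arg\theta|\le\pi/6$, and $J^q_S(u)-kb^2J^q_S(bu)$ are exponentially small.
Up to such errors, $W_S(\theta)=\theta^dp(\log\theta)$ and
$J_S^q(u)=u^{d-2}p_1(\log u)$, where $p$ and $p_1$ have period $\log(1/b)$ and $p$
is analytic. Expanding $\mathcal IW_S$ further than in (\ref{TW}), we get
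\begin{gather*}
\P(M_S>u)=u^{d-1}\varphi(u)\big[p(\log u)-u^{-2}p_2(\log u)+O(u^{-3})\big],\\
p_2=\tfrac12\big[(d-1)(d-2)p+(2d-3)p'+p''\big]+\tfrac1{24}p_1 .
\end{gather*}
The triadic Cantor set is not Minkowski measurable, and \cite{AW13} gives only the
order of its tail. Here $\Sigma$ consists of the midpoints of the gaps, and
$$
J_S^q(u)=\frac{q(1)\,u}{\sqrt{2\pi}}\sum_{j\ge1}2^{j-1}27^{-j}e^{-u^29^{-j}/8}
\asymp u^{d-2}.
$$
Since $q(1)$ varies with the field, no approximation depending on $S$ alone can
have a relative error $o(u^{-2})$.

\item \textbf{The Apollonian gasket.}

Each component of the complement is a disc or the exterior of a disc. No point has
exactly two nearest points, so $J^q_S=0$ and $\P(M_S>u)=T_S(u)(1+O(u^{-3}))$.

\item \textbf{Optimality of the remainder.}

Let $n=2$, $\gamma(x)=(1+e^{-x^2})/2$, and
$$
\Gamma_0(t)=\gamma(t_1)+\gamma(t_2)-1,\qquad\Gamma_1(t)=\gamma(t_1)\gamma(t_2),
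\qquad S=\{0,1/u\}^2 .
$$
The covariances agree on the axes, and $\delta$ is always parallel to an axis. So
the two fields have the same $T_S$ and the same $J_S^q$. Also
$D_S(u)\asymp u^{-2}$. In Plackett's identity only the two diagonals contribute,
and for them $\Gamma_1-\Gamma_0\simeq u^{-4}/4$.

Let $X_{ij}$ be the four values of the field with covariance
$(1-h)\Gamma_0+h\Gamma_1$. Put $U=X_{10}+X_{01}-X_{00}-X_{11}$ and
$U'=X_{10}-X_{01}$. Given $X_{00}=X_{11}=u$, the event $\{M_S\le u\}$ is
$\{U\le-|U'|\}$. Under this condition $U$ and $U'$ are independent, $U$ has
non-positive mean and variance $\simeq hu^{-4}$, and $U'$ is centered with variance
$\simeq2u^{-2}$. So the event has conditional probability at least $c\sqrt h/u$. As
$p_{X_{00},X_{11}}(u,u)\asymp u\varphi(u)$,
$$
\P(M^0_S>u)-\P(M^1_S>u)\ge c\,u^{-4}\varphi(u)\ge c\,\frac{\varphi(u)}{u^2}D_S(u).
$$
Thus $C$ cannot be replaced by $o(1)$ in (\ref{mainf}). For $n>2$, multiply both
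covariances by $e^{-(t_3^2+\dots+t_n^2)/2}$.
\end{enumerate}

\section{Sets with a Steiner expansion}\label{steiner}

We say that $S$ has a \emph{Steiner expansion} if
$V_S(\epsilon)=\sum_{j=0}^n\mathcal L_j\kappa_{n-j}\epsilon^{n-j}+o(\epsilon^n)$.
The \emph{Steiner formula heuristic} is the assertion that, in this case,
\begin{equation}\label{sfh}
\P(M_S>u)=\sum_{j=0}^n\mathcal L_j\rho_j(u)+o\big(\varphi(u)/u\big).
\end{equation}
For $n=2$ this is the definition of \cite{AP}. The conjecture for higher dimensions
is stated there informally, and we take (\ref{sfh}) as its meaning. A polyhedron is
a finite union of convex polytopes of any dimensions.

\begin{theo}
For every field satisfying the assumptions of Theorem \ref{main}:
\begin{enumerate}
\item If $n\le2$, (\ref{sfh}) holds for every compact set with a Steiner expansion.
\item If $n=3$, it holds for such a set if and only if $J^q_S(u)\to0$. This is so
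for polyhedra, but there is a compact set with a Steiner expansion for which it is
not.
\item If $n\ge4$, it fails for some polyhedron with a Steiner expansion.
\end{enumerate}
\end{theo}

\pf A Steiner expansion implies $D_S(u)=O(u^{n-3})$. By (\ref{transfer}) and
Theorem \ref{main},
\begin{equation}\label{defect}
\P(M_S>u)-\sum_{j=0}^n\mathcal L_j\rho_j(u)=-\frac{\varphi(u)}u
\Big[\frac1{24}J^q_S(u)+O\Big(\frac{D_S(u)}u\Big)+o(1)\Big].
\end{equation}
This gives 1 and the criterion in 2. The sets constructed below can be scaled to
fit in $\tilde B$. We shall use the formula
\begin{equation}\label{prod}
V_{S_1\times S_2}(\epsilon)=\int_{[0,\epsilon]}
V_{S_2}\big(\sqrt{\epsilon^2-r^2}\big)\,dV_{S_1}(r).
\end{equation}

\emph{Polyhedra in $\R^3$.} Regard $S$ as a subcomplex of a triangulation of a
larger cube. If a small closed ball meets at most one triangle, its intersection
with $S$ is convex. A small ball of radius $r$ which meets two triangles is within
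$Cr$ of an edge. So $\Sigma\cap S^r$ is covered by $O(1/r)$ balls of radius $r$
centered in $S^r$. By Lemma \ref{geo},
$\int_{\Sigma\cap S^r}|\delta|^3d\Hs^2=O(r^4)$, whence $J_S^q(u)=O(1/u)$.

\emph{Proof of 3.} Let $S_1\subset[0,1]^2$ be a staircase of length $1$ with $k$
right angles, and $S=S_1\times[0,1]^{n-2}$. For small $r$, $V_{S_1}(r)=2r+a_kr^2$.
By (\ref{prod}), $V_S$ is a polynomial near $0$, with lowest term $2\epsilon$.
Along the bisector of each angle $|\delta|=\sqrt2\,r$. So, for $u$ large enough,
$J^q_S(u)\ge ck\,u^{n-4}$ and $D_S(u)/u\le Cu^{n-4}$, with $c,C$ independent of
$k$. The constant of Theorem \ref{main} does not depend on $k$ either. For large
$k$, the bracket in (\ref{defect}) therefore stays away from $0$.

\emph{A counterexample in $\R^3$.} Put $\alpha=9/10$ and
$\mathrm{sw}(x)=x-\lfloor x\rfloor-\frac12$. Let $S_1\subset\R$ consist of a
monotone sequence with gaps $2(j+\frac12)^{-1/\alpha}$, $j\ge1$, and of its limit.
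For almost every $r<1$,
$$
V_{S_1}'(r)=2\lfloor r^{-\alpha}+\tfrac12\rfloor
=2r^{-\alpha}-2\,\mathrm{sw}(r^{-\alpha}+\tfrac12).
$$

Tao \cite{Tao} proved that, for $\frac12<t<1$ and all large $j_0$, the squares of
sides $j^{-t}$, $j\ge j_0$, can be packed in a square whose area $b^2$ is the sum
of their areas. Take $t=10/11$, and let $P$ be the large closed square minus the
small open ones. It is a null set, and
\begin{align*}
V_P'(r)&=4b+2\pi r+4\sum_{j\ge j_0}(j^{-10/11}-2r)_+,\\
V_P''(r)&=-8(2r)^{-11/10}+2\pi+8j_0-4+8\,\mathrm{sw}\big((2r)^{-11/10}\big).
\end{align*}
Since $\mathrm{sw}$ has a bounded primitive,
$V_P(r)=a_0r^\alpha+a_1r+a_2r^2+O(r^{3.1})$, with $a_0,a_2>0$. Comparing the sum
with an integral gives $a_1\le4b-44(j_0-1)^{1/11}<0$ for large $j_0$.

Two segments of total length $l$, joined with a turning angle $\beta\in(0,\pi)$,
have tubes of area $2lr+(\pi+\frac\beta2-\tan\frac\beta2)r^2$ for small $r$. Choose
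$l$ and $\beta$ so that this equals $-a_1r-a_2r^2$. Let $S_2$ be the disjoint union
of this figure and $P$. Then $V_{S_2}(r)=a_0r^\alpha+O(r^{3.1})$.

Let $S=S_1\times S_2$. Substituting $r=\epsilon z^{-1/\alpha}$ in (\ref{prod}), we
get, for some $a>0$,
$$
V_S(\epsilon)=a\epsilon-\frac{2a_0}\alpha\,\epsilon^{1+\alpha}\int_1^\infty
k(z)\,\mathrm{sw}(\epsilon^{-\alpha}z+\tfrac12)\,dz+O(\epsilon^{3.2}),
$$
where $k(z)=(1-z^{-2/\alpha})^{\alpha/2}z^{-1-1/\alpha}$. Near $1$, $k$ is
$(z-1)^{\alpha/2}$ times a smooth function, and its derivatives are integrable at
infinity. So $\int_1^\infty k(z)e^{ixz}dz=O(|x|^{-1-\alpha/2})$. Expanding
$\mathrm{sw}$ in its Fourier series, we see that the middle term is
$O(\epsilon^{1+2\alpha+\alpha^2/2})=O(\epsilon^{3.2})$. Thus $S$ has the Steiner
expansion $V_S(\epsilon)=a\epsilon+o(\epsilon^3)$.

On the other hand, $S_1$ has at least $cu^\alpha$ gaps with length between $1/u$
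and $2/u$. If $x$ is the midpoint of one of them, almost all of
$\{x\}\times S_2^{1/u}$ lies in $\Sigma$, and this set has area at least
$cu^{-\alpha}$. Hence $J^q_S(u)\ge c\,u^3\,u^\alpha\,u^{-3}\,u^{-\alpha}=c$, and
(\ref{sfh}) fails. \findem

\begin{thebibliography}{99}
\bibitem{AT07} R.J. Adler and J.E. Taylor, \emph{Random Fields and Geometry},
Springer, 2007.
\bibitem{AAC} G. Alberti, L. Ambrosio and P. Cannarsa, On the singularities of
convex functions, \emph{Manuscripta Math.} 76 (1992).
\bibitem{AP} J.-M. Aza\"{\i}s and V.-H. Pham, Asymptotic formula for the tail of
the maximum of smooth stationary Gaussian fields on non locally convex sets,
\emph{Stochastic Process. Appl.} 126 (2016); arXiv:1306.3397.
\bibitem{AW08} J.-M. Aza\"{\i}s and M. Wschebor, A general expression for the
distribution of the maximum of a Gaussian field and the approximation of the tail,
\emph{Stochastic Process. Appl.} 118 (2008).
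\bibitem{AW13} J.-M. Aza\"{\i}s and M. Wschebor, The tail of the maximum of smooth
Gaussian fields on fractal sets, \emph{J. Theoret. Probab.} 26 (2013);
arXiv:1109.3895.
\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed., Wiley, 1971.
\bibitem{Ker} P. Kergin, A natural interpolation of $C^K$ functions,
\emph{J. Approx. Theory} 29 (1980).
\bibitem{Kne} M. Kneser, \"Uber den Rand von Parallelk\"orpern,
\emph{Math. Nachr.} 5 (1951).
\bibitem{Min} G.J. Minty, Monotone (nonlinear) operators in Hilbert space,
\emph{Duke Math. J.} 29 (1962).
\bibitem{Mou} J. Mourtada, Universal coding, intrinsic volumes, and metric
complexity, arXiv:2303.07279.
\bibitem{Pit96} V.I. Piterbarg, \emph{Asymptotic Methods in the Theory of Gaussian
Processes and Fields}, Amer. Math. Soc., 1996.
\bibitem{Pla} R.L. Plackett, A reduction formula for normal multivariate
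integrals, \emph{Biometrika} 41 (1954).
\bibitem{rice} S.O. Rice, Mathematical analysis of random noise,
\emph{Bell System Tech. J.} 23 (1944) and 24 (1945).
\bibitem{TK} A. Takemura and S. Kuriki, Tail probability via the tube formula when
the critical radius is zero, \emph{Bernoulli} 9 (2003).
\bibitem{Tao} T. Tao, Perfectly packing a square by squares of nearly harmonic
sidelength, \emph{Discrete Comput. Geom.} 71 (2024); arXiv:2202.03594.
\bibitem{TTA} J.E. Taylor, A. Takemura and R.J. Adler, Validity of the expected
Euler characteristic heuristic, \emph{Ann. Probab.} 33 (2005).
\bibitem{Vit} R.A. Vitale, The Wills functional and Gaussian processes,
\emph{Ann. Probab.} 24 (1996).
\end{thebibliography}

\end{document}
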